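\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}

\title[Wolff's inequality for the wave operator]{Wolff's inequality and trace inequalities for the wave operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Wolff's inequality for the fundamental solution of the wave equation in two space dimensions, in the sharp range of exponents. Causal diamonds take the place of balls. We deduce characterizations of $L^p\to L^q(\mu)$ estimates for the inhomogeneous wave equation, with $\mu$ an arbitrary measure.
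\end{abstract}
\maketitle

\section{Introduction}

This paper deals with trace inequalities for the wave operator. Write the points of $\R^3$ as $x=(t,\xi)$, $\xi\in\R^2$. Put $Q(x)=t^2-|\xi|^2$, let $\Omega=\{t>|\xi|\}$ be the forward cone, and let $\tau=Q^{1/2}$ on $\Omega$. Up to a constant, the hyperbolic potentials of M. Riesz \cite{riesz} are
$$I_\alpha\mu(z)=\int_{z-x\in\Omega}\frac{d\mu(x)}{\tau(z-x)^{3-\alpha}} .$$
In particular, $\Box^{-1}f=(2\pi)^{-1}I_2f$ is the retarded solution of $\Box U=f$. We ask for which positive measures $\mu$ one has
\begin{equation}\label{trace}
\|I_\alpha f\|_{L^q(\mu)}\le C\|f\|_{L^p(\R^3)} .
\end{equation}

For elliptic Riesz potentials the answer is classical, and its form depends on the order of $p$ and $q$.

If $p<q$, it is a growth condition on balls (Adams \cite{adams}). If $p=q$, it is a testing condition on balls (Kerman and Sawyer \cite{ks}).

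If $q<p$, it is the integrability of Wolff's potential (Cascante, Ortega and Verbitsky \cite{cov1}; see also \cite{verbitsky}). The case $q=1$ is Wolff's inequality \cite{hw}, on which the other cases rest. This theory was extended to dyadic and radial kernels and to two weights in \cite{cov2}, \cite{tanaka}, \cite{hhl} and \cite{hv}. Cascante and Ortega \cite{co}, whose paper is our starting point, extended it to $l^s$-valued operators, which include the Wolff potentials themselves.

In all these results the kernel is, or is modelled on, a sum over the cubes of a dyadic tree. The kernel of $I_\alpha$ is positive, but it is not of this kind. It is singular along a whole cone and invariant under the noncompact Lorentz group, so at each scale it has pieces of every eccentricity. For Lebesgue measure and $\alpha=2$, \eqref{trace} is due to Harmse \cite{harmse} and Oberlin \cite{oberlin}. Some weighted $L^2$ estimates for waves are known under sufficient conditions of Morrey type; see for instance \cite{kohseo}. We know of no earlier Wolff inequality for these kernels.

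We need some notation. Write $x\prec y$ if $y-x\in\Omega$, and $x\preceq y$ if $y-x\in\overline\Omega$. For $y\in\Omega$ let
$$R_y=\{x:\ -y\prec x\prec y\},\qquad dm(y)=\tau(y)^{-3}dy .$$
The translates $z+R_y$ are the \emph{causal diamonds}. Their volume is a constant times $\tau(y)^3$. We define the \emph{hyperbolic Wolff potential} by
$$W\mu(x)=\int_\Omega\left(\frac{\mu(x+R_y)}{\tau(y)^{3-\alpha p}}\right)^{p'-1}dm(y).$$
This is Wolff's formula with the radius replaced by a timelike vector. The analogue of the vector-valued operators of \cite{co} uses the diamonds whose upper vertex is $z$:
$$T_s\mu(z)=\left(\int_\Omega\left(\frac{\mu(z-y+R_y)}{\tau(y)^{3-\alpha}}\right)^{s}dm(y)\right)^{1/s}.$$
For $s=\infty$ we take the supremum in $y$, which gives a fractional maximal function.

Unless otherwise stated, we assume
\begin{equation}\label{range}
2\le\alpha<3,\qquad \frac4{3-\alpha}<p'<\frac6{3-\alpha}.
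\end{equation}
For the wave operator this means $4<p'<6$, that is, $6/5<p<4/3$.

\begin{thm}\label{thm:wolff}
Let $1/(3-\alpha)<s\le\infty$. For every $\sigma$-finite positive Borel measure $\mu$ on $\R^3$,
\begin{equation}\label{wolff}
\int_{\R^3}(I_\alpha\mu)^{p'}dz\approx\int_{\R^3}W\mu\,d\mu\approx\int_{\R^3}(T_s\mu)^{p'}dz,
\end{equation}
with constants depending only on $\alpha$, $p$ and $s$.
\end{thm}

The range of $p'$ is sharp. If $p'\le4/(3-\alpha)$, the first two integrals are infinite for every $\mu\ne0$. If $p'\ge6/(3-\alpha)$, the first equivalence is false (Subsection \ref{sharp}). The case $s=\infty$ is a hyperbolic form of the Muckenhoupt--Wheeden inequality \cite{mw}.

Two trace theorems follow. The first covers the upper triangle and the diagonal.

\begin{thm}\label{thm:upper}
Let $0<q\le p$ and $a=q(p-1)/(p-q)$, with $a=\infty$ if $q=p$. For every locally finite positive measure $\mu$, the best constant in \eqref{trace} satisfies
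$$C^{p'}\approx\inf_\varphi\left\|\frac{W(\varphi\mu)}{\varphi^{p'-1}}\right\|_{L^a(\mu)},$$
where $\varphi$ runs over the Borel functions with values in $(0,\infty)$. In particular, the condition $W\mu\in L^a(\mu)$ is sufficient for \eqref{trace}. If $q=1$, it is also necessary.
\end{thm}

The second is a hyperbolic form of Adams' theorem.

\begin{thm}\label{thm:adams}
Let $q<\infty$, and suppose that $\gamma=q(3/p-\alpha)>1$. A locally finite positive measure $\mu$ satisfies \eqref{trace} if and only if there is $C_1$ such that
\begin{equation}\label{growth}
\mu(z+R_y)\le C_1\tau(y)^\gamma,\qquad z\in\R^3,\ y\in\Omega .
\end{equation}
The best constants satisfy $C^q\approx C_1$.
\end{thm}

The restriction $\gamma>1$ cannot be dropped (Remark \ref{rem:line}).

These results have three limits. They concern two space dimensions only. For $q\le p$ and $q\ne1$, the necessary and sufficient condition contains the auxiliary function $\varphi$, so it is less explicit than the elliptic one. For $q>p$ and $\gamma\le1$ we give no criterion.

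The main work is the upper bound for $I_\alpha\mu$. We show that $I_\alpha\mu(z)$ is controlled either by three transversal pieces of a thin shell along the light cone of $z$, or by two diamonds. After integration in $z$, the first configuration gains a power of the thickness of the shell. The second gains exponentially in the distance between the two diamonds. These gains leave no logarithmic or $\varepsilon$-power loss.

The division into cases follows the broad--narrow method of Bourgain and Guth \cite{bg}. We also use Wolff's two-ends reduction \cite{wolff1} and Lorentz rescaling, as in \cite{wolff2}. Decompositions of the cone into invariant balls, and the associated Besov spaces, appear in \cite{bbgr}.

Section \ref{prelim} collects the facts on the cone that we need. In Section \ref{main} we prove Theorem \ref{thm:wolff} and its sharpness. Section \ref{traces} contains the proofs of Theorems \ref{thm:upper} and \ref{thm:adams}, and Section \ref{appl} gives an application to a semilinear wave equation.

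\section{Preliminaries on the light cone}\label{prelim}

From now on
$$r=p',\qquad\lambda=3-\alpha,\qquad I=I_\alpha,\qquad e=(1,0,0).$$
Thus $0<\lambda\le1$, $4<\lambda r<6$ and $r>4$. Measures are positive and $\sigma$-finite.

For $x=(t,\xi)$ put $x_\pm=t\pm|\xi|$, and let $\theta$ be the argument of $\xi$, with $\theta=0$ if $\xi=0$. Then $Q(x)=x_+x_-$ and
\begin{equation}\label{measure}
dm(y)=\frac14\,\frac{y_+-y_-}{(y_+y_-)^{1/2}}\,\frac{dy_+}{y_+}\,\frac{dy_-}{y_-}\,d\theta .
\end{equation}
We also use the \emph{null coordinates} $u=t+\xi_1$, $v=t-\xi_1$, $w=\xi_2$. In these, $Q=uv-w^2$ and
\begin{equation}\label{null}
\begin{gathered}
u=x_+\cos^2\tfrac\theta2+x_-\sin^2\tfrac\theta2,\qquad
v=x_+\sin^2\tfrac\theta2+x_-\cos^2\tfrac\theta2,\\
w=\tfrac12(x_+-x_-)\sin\theta .
\end{gathered}
\end{equation}

The sets $R_y$ are convex and symmetric, and $R_y+R_{y'}\subset R_{y+y'}$. If $y\preceq y'$, then $R_y\subset R_{y'}$ and $y_\pm\le y'_\pm$. If $y\in\Omega$ has $\theta=0$, its null coordinates are $(y_+,y_-,0)$, and
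\begin{equation}\label{box}
\tfrac12\Pi\subset R_y\subset\Pi,\qquad \Pi=\{|u|<y_+,\ |v|<y_-,\ |w|<\tau(y)\}.
\end{equation}

Let $G$ be the group generated by positive dilations, rotations of $\xi$, and the boosts $(u,v,w)\mapsto(cu,v/c,w)$, $c>0$. It acts transitively on $\Omega$ and preserves $m$ and $\prec$. The stabilizer of $e$ is the group of rotations. For $g\in G$ we have $\tau(gx)=\tau(ge)\tau(x)$, $\det g=\tau(ge)^3$ and $gR_y=R_{gy}$.

Thompson's metric
$$d(y,y')=\min\{K\ge0:\ 2^{-K}y\preceq y'\preceq2^Ky\}$$
is $G$-invariant, and $d(e,y)=\max(|\log_2y_+|,|\log_2y_-|)$. Its closed balls $B(y,K)$ are compact, and $m(B(y,1))$ is a positive constant.

Given $\mu$, put
$$A_y(z)=A_y\mu(z)=\frac{\mu(z+R_y)}{\tau(y)^\lambda},\qquad \N(y)=\int A_y^r\,dz,\qquad\E(\mu)=\int_\Omega\N\,dm .$$
For fixed $c>0$, the set $R_{cy}$ is covered by a bounded number of translates of $R_y$. Hence $\N(cy)\lesssim\N(y)$. For $z\in\R^3$ define a measure on $\Omega$ by
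$$\nu_z(E)=\int\chi_E(z-x)\,\tau(z-x)^{-\lambda}d\mu(x).$$
Its total mass is $I\mu(z)$.

Let $g\in G$. If we replace $\mu$ by $E\mapsto\tau(ge)^{-\lambda}\mu(gE)$, then $A_y(z)$ becomes $A_{gy}(gz)$ and $\nu_z(E)$ becomes $\nu_{gz}(gE)$. The words ``by covariance'' refer to this substitution. It reduces an estimate at a point $y\in\Omega$ to the case $y=e$.

\begin{lem}\label{lem:fubini}
Let $Y\subset\Omega$ be a rotation invariant Borel set, and put $Y(y)=gY$ when $ge=y$. For every Borel function $F\ge0$,
$$\int_\Omega\int_{Y(y)}F(y')\,dm(y')\,dm(y)=m(Y)\int_\Omega F\,dm .$$
\end{lem}

\begin{proof}
Whether $y'\in Y(y)$ depends only on the roots of the polynomial $\rho\mapsto Q(y'-\rho y)$. For $y=e$ these roots are $y'_\pm$. Exchanging $y$ and $y'$ replaces the roots by their reciprocals. By \eqref{measure}, $m$ is invariant under $(y_+,y_-)\mapsto(1/y_-,1/y_+)$. So $m\{y:y'\in Y(y)\}=m(Y)$ for each $y'$, and Tonelli's theorem applies.
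\end{proof}

\begin{lem}\label{lem:energy}
For any measures $\mu$ and $\mu'$,
$$\int W\mu\,d\mu'\approx\int_\Omega\int(A_y\mu)^{r-1}A_y\mu'\,dz\,dm(y).$$
In particular $\int W\mu\,d\mu\approx\E(\mu)=\|T_r\mu\|_r^r$.
\end{lem}

\begin{proof}
The right side is the integral with respect to $d\mu'(x)$ of
$$\int_\Omega\tau(y)^{-\lambda r}\int_{x+R_y}\mu(z+R_y)^{r-1}dz\,dm(y).$$
If $z\in x+R_y$, then $z+R_y\subset x+R_{2y}$. If $z\in x+R_{y/2}$, then $z+R_y\supset x+R_{y/2}$. Since $m$ is dilation invariant, the last display is comparable to
\begin{equation}\label{W}
\int_\Omega\tau(y)^{3-\lambda r}\mu(x+R_y)^{r-1}dm(y)=W\mu(x).
\end{equation}
The identity $\E(\mu)=\|T_r\mu\|_r^r$ follows by translating $z$.
\end{proof}

\begin{lem}\label{lem:easy}
If $1/\lambda<s\le\infty$, then $T_s\mu\lesssim I\mu$ pointwise. If $\mu$ has a bounded density with compact support, then $I\mu\in L^r$.
\end{lem}

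\begin{proof}
We have $x\in z-y+R_y$ if and only if $0\prec z-x\prec2y$. Minkowski's inequality and the invariance of $m$ give $T_s\mu\le c\,I\mu$, where $c$ is the norm of $\tau^{-\lambda}\chi_{\{y_->1/2\}}$ in $L^s(m)$. By \eqref{measure}, $c$ is finite when $\lambda s>1$.

For a bounded density with compact support, integrate $(x_+x_-)^{-\lambda/2}$ over a Euclidean ball of fixed radius about $z$. This gives
$$I\mu(z)\lesssim(1+|z|)^{-\lambda/2}(1+|z_-|)^{-\lambda/2},$$
which is in $L^r$ because $\lambda r>4$.
\end{proof}

\section{Wolff's inequality by a broad--narrow argument}\label{main}

Fix $0<\eta<\min(1/r,\,6-\lambda r)$ and put $\varepsilon=\eta/(12r)$. For an integer $h\ge0$ and $N\ge1$, let $\Sigma_h(N)$ be the set of triples $(x_1,x_2,x_3)\in\Omega^3$ such that
$$|x_i|\le N,\qquad N^{-1}\le2^h\tau(x_i)\le N,\qquad|\det(x_1,x_2,x_3)|\ge N^{-1}.$$
Here $|\cdot|$ is the Euclidean norm. The group $G$ acts on triples componentwise, and $\Sigma_h(N)$ is rotation invariant. We write $\omega^3=\omega\times\omega\times\omega$.

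\subsection{Two lemmas on measures in the cone}

\begin{lem}\label{lem:oneball}
There are $N$ and $K_0$, depending only on $\varepsilon$, with the following property. Let $\omega$ be a measure of finite mass $M>0$, carried by a ball $B(y_0,K)$ with $K\ge K_0$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\omega(B(y,1))\ge2^{-2\varepsilon K}M$ for some $y\in\Omega$;
\item[(ii)] $\omega^3(g\Sigma_h(N))^{1/3}\ge2^{-2\varepsilon^2K}M$ for some $g\in G$ and $h\ge\varepsilon K$.
\end{enumerate}
\end{lem}

\begin{proof}
The statement is $G$-invariant, so let $y_0=e$. The ball is covered by $O(K^2)$ sets of the form
$$\{2^i\le x_+<2^{i+1},\ 4^{-j-1}<x_-/x_+\le4^{-j}\},\qquad0\le j\le K.$$
Restrict $\omega$ to one of these sets with mass $\gtrsim K^{-2}M$, and dilate so that $i=0$. Let $P$ be the image of the resulting measure under the angle $\theta$.

Consider the dyadic arcs of the circle of length $2\pi2^{-l}$, $0\le l\le j$. Choose among them an arc $J$ that maximizes $2^{\varepsilon^2l}P(J)$. Comparison with the whole circle gives
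\begin{equation}\label{PJ}
P(J)\gtrsim K^{-2}2^{-\varepsilon^2K}M .
\end{equation}
Put $h=j-l$, and rotate so that $J$ is centred at $0$. The map
$$\Lambda(u,v,w)=(u,4^lv,2^lw)$$
belongs to $G$. It multiplies $\tau$ by $2^l$ and has determinant $8^l$. By \eqref{null}, the points $x$ of our set with $\theta\in J$ satisfy
\begin{equation}\label{rescale}
|\Lambda x|\lesssim1,\qquad\tau(\Lambda x)\approx2^{-h}.
\end{equation}

Suppose first that $h<\varepsilon K$. Some dyadic subarc of $J$ of length $2\pi2^{-j}$ has mass at least $2^{-h}P(J)$. Apply \eqref{rescale} to this subarc, with $j$ in place of $l$. The corresponding points are mapped by an element of $G$ into a fixed compact subset of $\Omega$. So they lie in a bounded number of balls of radius $1$. With \eqref{PJ}, this gives (i) if $K_0$ is large.

Suppose now that $h\ge\varepsilon K$. Fix an integer $n$ with $2^{-\varepsilon^2n}\le1/18$. If $K_0$ is large, then $n\le h$. By maximality, each dyadic subarc of $J$ of length $2^{-n}|J|$ has mass at most $P(J)/18$. So the pairs in $J^2$ at distance less than $2^{-n}|J|$ have mass at most $P(J)^2/6$. It follows that the triples in $J^3$ with all mutual distances at least $2^{-n}|J|$ have mass at least $P(J)^3/2$.

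Let $x_1,x_2,x_3$ be points of our set with such angles $\theta_1,\theta_2,\theta_3$. Put $x_k^0=\frac12(x_k)_+(1,\cos\theta_k,\sin\theta_k)$, in the coordinates $(t,\xi)$. Then
$$|\det(\Lambda x_1^0,\Lambda x_2^0,\Lambda x_3^0)|\approx8^l\prod_{k<k'}\Big|\sin\frac{\theta_k-\theta_{k'}}2\Big|\gtrsim8^{-n}.$$
Also $|\Lambda(x_k-x_k^0)|\lesssim4^l(x_k)_-\lesssim4^{-h}$. If $K_0$ is large, then $h$ is large compared with $n$, and so $|\det(\Lambda x_1,\Lambda x_2,\Lambda x_3)|\gtrsim8^{-n}$. By \eqref{rescale}, the triple lies in $\Lambda^{-1}\Sigma_h(N)$ for some $N=N(\varepsilon)$. With \eqref{PJ}, this gives (ii) if $K_0$ is large.
\end{proof}

The loss in (i) depends on the radius $K$. The next lemma replaces $K$ by the distance between two balls that both carry a large mass.

\begin{lem}\label{lem:dichotomy}
Let $\nu$ be a measure on $\Omega$ of finite mass $S>0$. Then one of the following holds:
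\begin{enumerate}
\item[(a)] $S\lesssim2^{12\varepsilon d(y_1,y_2)}\min_{i=1,2}\nu(B(y_i,1))$ for some $y_1,y_2\in\Omega$;
\item[(b)] $S\lesssim2^{3\varepsilon h}\nu^3(g\Sigma_h(N))^{1/3}$ for some $g\in G$ and $h\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $K_0\ge4$ is a power of $2$. Put $\phi(K)=\sup_y\nu(B(y,K))$. This function increases to $S$. If $\phi(K_0)\ge S/2$, then (a) holds with $y_1=y_2$.

Otherwise the increments $\phi(K)-\phi(K/2)$, for $K=2K_0,4K_0,\dots$, have sum greater than $S/2$. The numbers $S/K$ have sum at most $S/4$. So for one such $K$ and some $y_0$,
$$\nu(B(y_0,K))>\phi(K/2)+S/K .$$
Apply Lemma \ref{lem:oneball} to the restriction of $\nu$ to $B(y_0,K)$. If it yields (i), call the resulting point $y_1$, and apply the lemma again to the restriction of $\nu$ to $B(y_0,K)\setminus B(y_1,K/2)$. Both restrictions have mass at least $S/K$.

If either application yields (ii), then (b) holds, since $K2^{2\varepsilon^2K}\lesssim2^{3\varepsilon^2K}\le2^{3\varepsilon h}$. If not, we get a second point $y_2$, and $B(y_2,1)$ meets the complement of $B(y_1,K/2)$. Thus $d(y_1,y_2)\ge K/2-1\ge K/4$. Then (a) holds, since $K2^{2\varepsilon K}\lesssim2^{3\varepsilon K}\le2^{12\varepsilon d(y_1,y_2)}$.
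\end{proof}

\subsection{A pointwise bound}

The elements $g\in G$ with $ge\in B(e,1)$ form a compact set. So there is $N'$ such that $g\Sigma_h(N)\subset g'\Sigma_h(N')$ for all $h$, whenever $d(ge,g'e)\le1$. For $y=ge$ define
$$H_{y,h}(z)=\nu_z^3(g\Sigma_h(N')),\qquad
F_y(z)=\int_{\{\tau(x)\le\tau(y)\}}2^{\eta d(x,y)}d\nu_z(x).$$

\begin{lem}\label{lem:pointwise}
For every $z\in\R^3$,
$$I\mu(z)^r\lesssim\int_\Omega A_y(z)^{r-1}F_y(z)\,dm(y)+\sum_{h\ge0}2^{\eta h}\int_\Omega H_{y,h}(z)^{r/3}dm(y).$$
\end{lem}

\begin{proof}
It is enough to bound $S^r$, where $S>0$ is the mass of a finite measure $\nu\le\nu_z$. Apply Lemma \ref{lem:dichotomy} to $\nu$.

In case (b), we have $S^r\lesssim2^{\eta h}H_{y,h}(z)^{r/3}$ for all $y\in B(ge,1)$. Average over this ball.

In case (a), assume that $\tau(y_2)\le\tau(y_1)$, and let $y\in B(8y_1,1)$. Then $4y_1\preceq y\preceq16y_1$. So $B(y_1,1)\subset R_y$, and $\tau\approx\tau(y)$ on $B(y_1,1)$. Hence $\nu(B(y_1,1))\lesssim A_y(z)$. For $x\in B(y_2,1)$ we have $\tau(x)\le\tau(y)$ and $d(y_1,y_2)\le d(x,y)+5$. Therefore
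$$S^r\lesssim2^{\eta d(y_1,y_2)}\nu(B(y_1,1))^{r-1}\nu(B(y_2,1))\lesssim A_y(z)^{r-1}F_y(z).$$
Average over $y\in B(8y_1,1)$.
\end{proof}

\subsection{Estimates for the two terms}

\begin{lem}\label{lem:broad}
For all $y$ and $h$,
$$\int H_{y,h}^{r/3}dz\lesssim2^{-(6-\lambda r)h}\N(y).$$
\end{lem}

\begin{proof}
By covariance let $y=e$. Fix $x_1,x_2,x_3\in\R^3$, and let $Z$ be the set of $z$ with $(z-x_1,z-x_2,z-x_3)\in\Sigma_h(N')$. We claim that $|Z|\lesssim2^{-6h}$.

Consider the map $\Phi(z)=(Q(z-x_i))_{i=1}^3$. On $Z$ its Jacobian has modulus at least $8/N'$, and $\Phi(Z)$ lies in a cube of side $\lesssim4^{-h}$. If $Z\ne\emptyset$, then $x_1-x_2$ and $x_1-x_3$ are linearly independent. So $\Phi_1-\Phi_2$ and $\Phi_1-\Phi_3$ are affine functions with independent gradients, and their common level sets are lines. On such a line $\Phi_1$ is a polynomial of degree at most two. It is not constant if the line meets $Z$, since the Jacobian is nonzero there. Thus $\Phi$ is at most two-to-one on $Z$, and the area formula proves the claim.

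Let $M(z_0)=\mu\{x:|x-z_0|\le N'+1\}$. The definition of $H_{e,h}$ and the claim give
$$\sup_{|z-z_0|\le1}H_{e,h}\lesssim2^{3\lambda h}M(z_0)^3,\qquad
\int_{|z-z_0|\le1}H_{e,h}\,dz\lesssim2^{(3\lambda-6)h}M(z_0)^3 .$$
Since $r>3$, it follows that
$$\int_{|z-z_0|\le1}H_{e,h}^{r/3}dz\lesssim2^{(\lambda r-6)h}M(z_0)^r.$$
Integrate in $z_0$ and use $\int M^r dz_0\lesssim\N(e)$.
\end{proof}

\begin{lem}\label{lem:pairs}
We have
$$\int_\Omega\int A_y^{r-1}F_y\,dz\,dm(y)\lesssim\E(\mu).$$
\end{lem}

\begin{proof}
We first take $y=e$. If $\tau(x)\le1$, then $2^{d(x,e)}=1/x_-$. So $F_e=\mu*\kappa$, where
$$\kappa(x)=x_+^{-\lambda/2}x_-^{-\lambda/2-\eta}\,\chi_{\{x\in\Omega,\ x_+x_-\le1\}} .$$
Since $A_e^{r-1}\lesssim A_{2e}^{r-1}*\chi_{R_e}$, we have
\begin{equation}\label{smooth}
\int A_e^{r-1}F_e\,dz\lesssim\int A_{2e}^{r-1}\,(\mu*\tilde\kappa)\,dz,\qquad\tilde\kappa=\kappa*\chi_{R_e}.
\end{equation}

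\emph{Step 1: a majorant for $\tilde\kappa$.} The function $\kappa$ is locally integrable, since $\lambda/2+\eta<1$. If $|x|\approx L$ is large, then
$$\tilde\kappa(x)\lesssim L^{-\lambda/2}\int_0^{C/L}\rho^{-\lambda/2-\eta}d\rho\approx L^{\eta-1}.$$
Thus $\tilde\kappa(x)\lesssim(1+|x|)^{\eta-1}$. Moreover, $\tilde\kappa$ is supported within a bounded distance of $\partial\Omega$.

For a large absolute constant $C_0$ and $L=4,8,16,\dots$, put
$$Y_L=\{y':\ C_0L\le y'_+\le2C_0L,\ C_0\le y'_-\le2C_0\}.$$
On $Y_L$ we have $\tau\approx L^{1/2}$, and $m(Y_L)\approx L^{1/2}$ by \eqref{measure}.

Let $x\in\operatorname{supp}\tilde\kappa$ with $|x|\le L$. It is at bounded distance from a point of $\partial\Omega$, say of angle $\theta_0$. Let $y'\in Y_L$ have angle within $L^{-1/2}$ of $\theta_0$, and rotate so that $y'$ has angle $0$. By \eqref{null}, the null coordinates of $x$ then satisfy $|u|\lesssim L$, $|v|\lesssim1$ and $|w|\lesssim L^{1/2}$. So $x\in R_{y'}$ by \eqref{box}, if $C_0$ is large. The set of these $y'$ has $m$-measure $\approx1$. Consequently
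$$\tilde\kappa\lesssim\sum_LL^{\eta-1}\int_{Y_L}\chi_{R_{y'}}\,dm(y'),$$
and therefore
\begin{equation}\label{major}
\mu*\tilde\kappa\lesssim\sum_LL^{\eta-1+\lambda/2}\int_{Y_L}A_{y'}\,dm(y').
\end{equation}

\emph{Step 2: nested diamonds.} Let $y'\in Y_L$, so that $R_{2e}\subset R_{y'}$. If $z\in x+R_{2e}$ and $z'\in x+R_{y'}$, then $z+R_{y'}\subset z'+R_{3y'}$. Hence
\begin{align*}
\int A_{2e}A_{y'}^{r-1}dz&\approx\int\int_{x+R_{2e}}A_{y'}(z)^{r-1}dz\,d\mu(x)\\
&\lesssim\tau(y')^{-3}\int\int_{x+R_{y'}}A_{3y'}(z')^{r-1}dz'\,d\mu(x)\\
&=\tau(y')^{\lambda-3}\int A_{y'}A_{3y'}^{r-1}dz'\lesssim L^{-1}\N(y').
\end{align*}
The last step uses $\lambda\le1$. By H\"older's inequality,
\begin{align*}
\int A_{2e}^{r-1}A_{y'}\,dz&\le\Big(\int A_{2e}A_{y'}^{r-1}dz\Big)^{\frac1{r-1}}\Big(\int A_{2e}^rdz\Big)^{\frac{r-2}{r-1}}\\
&\lesssim L^{-\frac1{r-1}}\big(\N(e)+\N(y')\big).
\end{align*}

\emph{Step 3: summation.} Combine this with \eqref{smooth} and \eqref{major}, and use $\lambda\le1$ again. By covariance we get, for every $y\in\Omega$,
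$$\int A_y^{r-1}F_y\,dz\lesssim\sum_LL^{\eta-\frac12-\frac1{r-1}}\int_{Y_L(y)}\big(\N(y)+\N(y')\big)dm(y').$$
Integrate in $y$. Lemma \ref{lem:fubini} and $m(Y_L)\approx L^{1/2}$ give the bound $\E(\mu)\sum_LL^{\eta-1/(r-1)}$. The series converges because $\eta<1/r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wolff}}

\begin{proof}
Integrate Lemma \ref{lem:pointwise} in $z$. Since $\eta<6-\lambda r$, Lemmas \ref{lem:broad} and \ref{lem:pairs} give $\|I\mu\|_r^r\lesssim\E(\mu)$. Together with Lemmas \ref{lem:energy} and \ref{lem:easy}, this proves \eqref{wolff} for $s=r$.

For the other values of $s$, it remains to show that $\|I\mu\|_r\lesssim\|T_s\mu\|_r$. Choose $s_0>1/\lambda$ so that $r$ lies strictly between $s$ and $s_0$. By H\"older's inequality and Lemma \ref{lem:easy}, there is $0<\beta<1$ such that
$$\|I\mu\|_r\lesssim\|T_r\mu\|_r\le\|T_{s_0}\mu\|_r^{1-\beta}\|T_s\mu\|_r^\beta\lesssim\|I\mu\|_r^{1-\beta}\|T_s\mu\|_r^\beta .$$
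This settles the case $I\mu\in L^r$, and in particular that of bounded densities with compact support.

If $\mu$ is finite with compact support, convolve it with a mollifier. By Minkowski's inequality this does not increase $\|T_s\mu\|_r$. Since $I\mu$ is locally integrable, its mollifications converge to it almost everywhere, and Fatou's lemma gives the estimate for $\mu$. The general case follows by monotone convergence.
\end{proof}

\subsection{On the range of exponents}\label{sharp}

Here we keep $0<\lambda\le1$ and drop the restriction on $r$.

Let $\lambda r\le4$ and $\mu\ne0$. For each $x$ there is $C$ such that $\mu(x+R_y)\gtrsim1$ and $I\mu(y)\gtrsim\tau(y)^{-\lambda}$ whenever $y_->C$. Since $\int_{y_->C}\tau^{-\lambda r}dy=\infty$, we have $I\mu\notin L^r$, and $W\mu\equiv\infty$ by \eqref{W}.

Let $\lambda r\ge6$, and let $\mu$ be arc length on the circle $\{t=-1,\ |\xi|=1\}$. If $z=(t,\xi)$ with $2|\xi|<t<1$, then $Q(z-x)\approx t$ for all $x$ on the circle. So $I\mu(z)\approx t^{-\lambda/2}$ there, and $I\mu\notin L^r$.

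We check that $W\mu$ is nevertheless bounded on the circle. Let $x$ be a point of the circle and write $\tau=\tau(y)$. By \eqref{box}, $x+R_y$ meets the plane $t=-1$ inside a rectangle centred at $x$ with sides $2\tau$ and $2y_-$. If its long side makes an angle $\vartheta$ with the tangent at $x$, then
$$\mu(x+R_y)\lesssim\min\big(1,\ \tau,\ y_-^{1/2},\ y_-/|\sin\vartheta|\big).$$
Insert this in \eqref{W}, use \eqref{measure}, and integrate in $\vartheta$. We obtain
$$W\mu(x)\lesssim\int_0^\infty\tau^{4-\lambda r}\int_0^\tau\min(1,y_-^{-1})\min(1,\tau,y_-^{1/2})^{r-2}\,\frac{dy_-}{y_-}\,\frac{d\tau}\tau .$$
The inner integral is bounded for $\tau\ge1$, and it is $\lesssim\tau^{r-2}\log(2/\tau)$ for $\tau\le1$. So the double integral converges, and the first equivalence in \eqref{wolff} fails.

\section{Characterizations of trace measures}\label{traces}

The adjoint $I^*$ is obtained from $I$ by the reflection $x\mapsto-x$, which preserves every $R_y$. So Theorem \ref{thm:wolff} also gives
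\begin{equation}\label{adjoint}
\|I^*\mu\|_r^r\approx\E(\mu).
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}

The sufficiency follows the elliptic argument of \cite{cov1} and \cite{verbitsky}. The necessity uses Rubio de Francia's iteration and Maurey's factorization theorem \cite{maurey}, in the following form. If $0<q<p$ and $T:L^p\to L^q(\mu)$ is a positive linear operator of norm $C$, then there is $\Psi\ge0$ with $\|\Psi\|_{L^{pq/(p-q)}(\mu)}\le1$ and $\|Tf/\Psi\|_{L^p(\mu)}\le C\|f\|_p$ for all $f$, where $0/0=0$.

\begin{proof}
We may assume that $\mu\ne0$ and $f\ge0$. For $q=1$ we have $C=\|I^*\mu\|_r$ and $a=1$. So the last assertion follows from \eqref{adjoint} and Lemma \ref{lem:energy}.

Suppose that $V=W(\varphi\mu)/\varphi^{r-1}$ is in $L^a(\mu)$. Let $\psi\ge0$. H\"older's inequality on each diamond gives
$$A_y(\psi\mu)^r\le A_y(\varphi\mu)^{r-1}A_y(\psi^r\varphi^{1-r}\mu).$$
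By \eqref{adjoint} and Lemma \ref{lem:energy}, $\|I^*(\psi\mu)\|_r^r\lesssim\int\psi^rV\,d\mu$. By duality, $\|V^{-1/r}If\|_{L^p(\mu)}\lesssim\|f\|_p$. H\"older's inequality now gives \eqref{trace} with $C^r\lesssim\|V\|_{L^a(\mu)}$.

Conversely, assume \eqref{trace}. There is a function $V>0$ with $\|V\|_{L^a(\mu)}\lesssim1$ such that $\mu_1=V^{1-p}\mu$ satisfies
$$\|If\|_{L^p(\mu_1)}\le C\|f\|_p .$$
For $q=p$ take $V=1$. For $q<p$ add a small strictly positive function to Maurey's $\Psi$, and take $V=\Psi^r$.

By duality and \eqref{adjoint}, $\E(\psi\mu_1)\lesssim C^r\|\psi\|_{L^r(\mu_1)}^r$. For $\psi,\psi'\ge0$, Lemma \ref{lem:energy} and H\"older's inequality then give
$$\int W(\psi\mu_1)\,\psi'\,d\mu_1\lesssim C^r\|\psi\|_{L^r(\mu_1)}^{r-1}\|\psi'\|_{L^r(\mu_1)} .$$
So the operator $\mathcal S\psi=W(\psi\mu_1)^{1/(r-1)}$ satisfies $\|\mathcal S\psi\|_{L^r(\mu_1)}\le C_2\|\psi\|_{L^r(\mu_1)}$, with $C_2^{r-1}\approx C^r$. It is homogeneous, and it is countably subadditive by Minkowski's inequality, since $r-1\ge1$.

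Take a strictly positive $\psi_0\in L^r(\mu_1)$ and put $\psi=\sum_{k\ge0}(2C_2)^{-k}\mathcal S^k\psi_0$. Then $\psi$ is finite almost everywhere and $\mathcal S\psi\le2C_2\psi$. The function $\varphi=\psi V^{1-p}$ satisfies, $\mu$-almost everywhere,
$$W(\varphi\mu)=W(\psi\mu_1)\lesssim C^r\psi^{r-1}=C^r\varphi^{r-1}V .$$
Thus the infimum is $\lesssim C^r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adams}}

We begin with an energy estimate.

\begin{lem}\label{lem:growth}
Let $\gamma>1$. If $\mu(\R^3)\le1$ and \eqref{growth} holds with $C_1=1$, then $\E(\mu)\lesssim1$.
\end{lem}

\begin{proof}
Restriction and mollification preserve the hypotheses. By the approximation used in the proof of Theorem \ref{thm:wolff}, we may therefore assume that $\E(\mu)<\infty$.

\emph{Step 1: an alternative.} For each $0<\delta<1$ there is $c>0$ such that every probability measure $\omega$ on $R_e$ has one of two properties:
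\begin{enumerate}
\item[(1)] $\omega\times\omega\{|Q(x_1-x_2)|\ge c\}\ge c$;
\item[(2)] at least half of its mass lies within distance $\delta^2$ of a null line.
\end{enumerate}
A null line is a line on whose direction $Q$ vanishes. If the assertion were false, take counterexamples with $c\to0$ and pass to a weak limit. Any two points of the support of the limit satisfy $Q(x_1-x_2)=0$. Two null vectors whose difference is null are parallel, so this support lies on a null line. Then (2) holds for the late terms of the sequence, a contradiction.

Call $D=z+R_y$ \emph{spread} if
$$\mu\times\mu\{(x_1,x_2)\in D^2:\ |Q(x_1-x_2)|\ge c\,\tau(y)^2\}\ge c\,\mu(D)^2 .$$

\emph{Step 2: diamonds that are not spread.} In this step the constants do not depend on $\delta$. Suppose that $z+R_e$ is not spread. By (2) and \eqref{box}, half of its mass lies in some $z_0+R_{y_0}$, with $z_0\in z+R_e$, $(y_0)_+\approx1$ and $(y_0)_-\approx\delta^2$. This set is contained in $z'+R_{y'}$ for all $y'\in B(4y_0,1)$ and $z'\in z_0+R_{y_0}$. For these, $A_e(z)\lesssim\delta^\lambda A_{y'}(z')$. Since $|R_{y_0}|\approx\delta^3$, averaging gives
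$$A_e(z)^r\lesssim\delta^{\lambda r-3}\int_Y\int_{|z'-z|\le C}A_{y'}(z')^r\,dz'\,dm(y').$$
Here $Y=\{y'_+\approx1,\ y'_-\approx\delta^2\}$, and $m(Y)\lesssim\delta^{-1}$.

By covariance and Lemma \ref{lem:fubini}, the diamonds that are not spread contribute $\lesssim\delta^{\lambda r-4}\E(\mu)$ to $\E(\mu)$. Since $\lambda r>4$, we can fix $\delta$ so that this is at most $\E(\mu)/2$.

\emph{Step 3: spread diamonds.} For a spread diamond $D$, write $\mu(D)^r=\mu(D)^2\mu(D)^{r-2}$. Use the definition on the first factor, and the inclusion $D\subset x_1+R_{2y}$ on the second. Integration in $z$ then gives
$$\E(\mu)\lesssim\iint X(x_1,x_2)\,d\mu(x_1)\,d\mu(x_2),$$
where
$$X(x_1,x_2)=\int_{\Gamma}\tau(y)^{3-\lambda r}\mu(x_1+R_{2y})^{r-2}dm(y).$$
Here $\Gamma$ is the set of $y$ such that $b=x_1-x_2$ satisfies $b\in R_{2y}$ and $|Q(b)|\ge c\,\tau(y)^2$. It is enough to show that $X\lesssim1$.

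Put $\rho=|Q(b)|^{1/2}$. We may assume that $\rho>0$, since otherwise $\Gamma$ is empty. As $|Q|\le4\tau(y)^2$ on $R_{2y}$, we have $\tau(y)\approx\rho$ on $\Gamma$. Put $M=\min(1,\rho^\gamma)$. The hypotheses are invariant under translations and Lorentz transformations, so we may take $x_1=0$ and normalize $b$.

If $Q(b)>0$, take $b=\pm\rho e$. Then $y_->\rho/2$ and $\tau(y)\approx\rho$ on $\Gamma$, so $m(\Gamma)\lesssim1$. Hence $X\lesssim\rho^{3-\lambda r}M^{r-2}$.

If $Q(b)<0$, take $b=(0,0,\rho)$ in null coordinates. Let $y=(u,v,w)\in\Gamma$. The inequalities $Q(2y\pm b)>0$ give $|w|\lesssim\rho$, and so $uv\approx\rho^2$. Thus $y$ is at bounded Thompson distance from $\rho(2^j,2^{-j},0)$ for some $j\in\Z$. It follows that
$$X\lesssim\rho^{3-\lambda r}\sum_{j\in\Z}\mu(\Pi_j)^{r-2},$$
where $\Pi_j=\{|u|\le C\rho2^j,\ |v|\le C\rho2^{-j},\ |w|\le C\rho\}$ and $\mu(\Pi_j)\lesssim M$.

Let $k\ge1$. After a boost, $\Pi_j\cap\Pi_{j+k}$ is a box with sides comparable to $\rho2^{-k/2}$, $\rho2^{-k/2}$ and $\rho$. So it is covered by $O(2^{k/2})$ diamonds with $\tau=\rho2^{-k/2}$, and
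$$\mu(\Pi_j\cap\Pi_{j+k})\lesssim\rho^\gamma2^{-k(\gamma-1)/2}.$$
Given $\sigma>0$, choose $k\approx\log(2+\rho^\gamma/\sigma)$ so that these masses are at most $\sigma/4$. This is where $\gamma>1$ is needed.

If $\mu(\Pi_j)\ge\sigma$, then $\Pi_j\setminus(\Pi_{j-k}\cup\Pi_{j+k})$ has mass at least $\sigma/2$. These sets have overlap less than $2k$, because the indices of the boxes containing a given point form an interval. Since $\mu(\R^3)\le1$,
$$\#\{j:\ \mu(\Pi_j)\ge\sigma\}\lesssim\sigma^{-1}\log(2+\rho^\gamma/\sigma).$$
Multiply by $\sigma^{r-3}$ and integrate over $0<\sigma\lesssim M$. This gives $\sum_j\mu(\Pi_j)^{r-2}\lesssim M^{r-3}\log(2+\rho)$.

In both cases
$$X\lesssim\rho^{3-\lambda r}\min(1,\rho^\gamma)^{r-3}\log(2+\rho).$$
This is bounded, because $0<\lambda r-3<\gamma(r-3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adams}]
Note that $\gamma=q(\lambda-3/r)$ and $\lambda-3/r<1/2$. So $q>2>p$.

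Assume \eqref{trace}, and let $f$ be the characteristic function of $z-3y+R_y$. If $x\in z+R_y$ and $f(x')=1$, then $y\prec x-x'\prec5y$. So $If\gtrsim\tau(y)^\alpha$ on $z+R_y$, while $\|f\|_p\approx\tau(y)^{3/p}$. This gives \eqref{growth} with $C_1\lesssim C^q$.

Conversely, assume \eqref{growth}, and normalize $C_1=1$. Let $E$ be a Borel set with $0<\mu(E)<\infty$. Dilate $\chi_E\mu$ by the factor $\mu(E)^{-1/\gamma}$ and divide it by $\mu(E)$. The result satisfies the hypotheses of Lemma \ref{lem:growth}. Scaling back, we find
$$\E(\chi_E\mu)\lesssim\mu(E)^{r+(3-\lambda r)/\gamma}=\mu(E)^{r/q'}.$$
By \eqref{adjoint}, $\int_E|If|\,d\mu\lesssim\mu(E)^{1/q'}\|f\|_p$. Thus $I$ maps $L^p$ to $L^{q,\infty}(\mu)$.

For fixed $\gamma$, this holds for every $p$ in the open range \eqref{range}, with $1/q=(3/p-\alpha)/\gamma$. Since $p<q$, the Marcinkiewicz interpolation theorem gives \eqref{trace}.
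\end{proof}

\begin{rem}\label{rem:line}
Let $q\ge1$ and $\gamma\le1$. Take a nonzero finite measure $\mu$ on the $w$-axis that gives mass at most $\ell^\gamma$ to every interval of length $\ell$. A diamond $z+R_y$ meets this axis in an interval of length at most $2\tau(y)$, so \eqref{growth} holds. But $\N$ is positive and invariant under the boosts that fix the axis, so $\E(\mu)=\infty$. By \eqref{adjoint}, the inequality \eqref{trace} fails.
\end{rem}

\begin{rem}\label{rem:lebesgue}
Take $\alpha=2$, $\gamma=3$ and Lebesgue measure. Theorem \ref{thm:adams} gives $\Box^{-1}:L^p\to L^q$ for $1/p-1/q=2/3$ and $6<q<12$. Duality and interpolation extend this to $4<q<12$, the range of \cite{harmse} and \cite{oberlin} in two space dimensions.
\end{rem}

\section{Application to a semilinear wave equation}\label{appl}

Let $\mu$ be a locally finite positive measure on $\R^3$, and let $\delta>0$. A \emph{retarded solution} of
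\begin{equation}\label{nlw}
\Box U=U^k+\delta\mu
\end{equation}
is a function $U\ge0$ such that $U=\Box^{-1}(U^k+\delta\mu)$ almost everywhere. The Lebesgue space left invariant by the scaling of the equation is $L^r(\R^3)$, with $r=3(k-1)/2$.

\begin{cor}
Let $11/3<k<5$ and $r=3(k-1)/2$. Equation \eqref{nlw} has a retarded solution in $L^r(\R^3)$ for some $\delta>0$ if and only if
$$\int_{\R^3}\int_\Omega\frac{\mu(x+R_y)^{r-1}}{\tau(y)^r}\,dy\,d\mu(x)<\infty .$$
\end{cor}

\begin{proof}
Here $\alpha=2$ and $4<r<6$. By \eqref{W} the integral equals $\int W\mu\,d\mu$. By Theorem \ref{thm:wolff}, it is finite if and only if $\Box^{-1}\mu\in L^r$. This is necessary, because $U\ge\delta\,\Box^{-1}\mu$.

Conversely, let $\Box^{-1}\mu\in L^r$. Define $U_0=0$ and $U_{j+1}=\Box^{-1}(U_j^k+\delta\mu)$. This sequence increases. Since $k/r-1/r=2/3$, Remark \ref{rem:lebesgue} gives
$$\|U_{j+1}\|_r\le C\|U_j\|_r^k+\delta\|\Box^{-1}\mu\|_r .$$
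For small $\delta$, induction gives $\|U_j\|_r\le2\delta\|\Box^{-1}\mu\|_r$ for all $j$. By monotone convergence, the limit is a retarded solution in $L^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} Adams, D.R.: A trace inequality for generalized potentials. Studia Math. \textbf{48} (1973), 99--105.

\bibitem{bbgr} B\'ekoll\'e, D.; Bonami, A.; Garrig\'os, G.; Ricci, F.: Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains. Proc. London Math. Soc. \textbf{89} (2004), 317--360.

\bibitem{bg} Bourgain, J.; Guth, L.: Bounds on oscillatory integral operators based on multilinear estimates. Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{co} Cascante, C.; Ortega, J.M.: Two weight norm inequalities for vector-valued operators. arXiv preprint, 2015.

\bibitem{cov1} Cascante, C.; Ortega, J.M.; Verbitsky, I.E.: Trace inequalities of Sobolev type in the upper triangle case. Proc. London Math. Soc. \textbf{80} (2000), 391--414.

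\bibitem{cov2} Cascante, C.; Ortega, J.M.; Verbitsky, I.E.: Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels. Indiana Univ. Math. J. \textbf{53} (2004), 845--882.

\bibitem{hhl} H\"anninen, T.S.; Hyt\"onen, T.P.; Li, K.: Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$. Potential Anal. \textbf{45} (2016), 579--608.

\bibitem{hv} H\"anninen, T.S.; Verbitsky, I.E.: Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the case $0<q<1\le p<\infty$. Indiana Univ. Math. J. \textbf{69} (2020), 837--871.

\bibitem{harmse} Harmse, J.: On Lebesgue space estimates for the wave equation. Indiana Univ. Math. J. \textbf{39} (1990), 229--248.

\bibitem{hw} Hedberg, L.I.; Wolff, T.H.: Thin sets in nonlinear potential theory. Ann. Inst. Fourier \textbf{33} (1983), 161--187.

\bibitem{ks} Kerman, R.; Sawyer, E.: The trace inequality and eigenvalue estimates for Schr\"odinger operators. Ann. Inst. Fourier \textbf{36} (1986), 207--228.

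\bibitem{kohseo} Koh, Y.; Seo, I.: On weighted $L^2$ estimates for solutions of the wave equation. arXiv:1312.7415.

\bibitem{maurey} Maurey, B.: Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. Ast\'erisque \textbf{11} (1974).

\bibitem{mw} Muckenhoupt, B.; Wheeden, R.L.: Weighted norm inequalities for fractional integrals. Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem{oberlin} Oberlin, D.M.: Convolution estimates for some distributions with singularities on the light cone. Duke Math. J. \textbf{59} (1989), 747--757.

\bibitem{riesz} Riesz, M.: L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy. Acta Math. \textbf{81} (1949), 1--223.

\bibitem{tanaka} Tanaka, H.: A characterization of two-weight trace inequalities for positive dyadic operators in the upper triangle case. Potential Anal. \textbf{41} (2014), 487--499.

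\bibitem{verbitsky} Verbitsky, I.E.: Nonlinear potentials and trace inequalities. Oper. Theory Adv. Appl. \textbf{110} (1999), 323--343.

\bibitem{wolff1} Wolff, T.: An improved bound for Kakeya type maximal functions. Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\bibitem{wolff2} Wolff, T.: Local smoothing type estimates on $L^p$ for large $p$. Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}
\end{document}
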